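# A short proof of the classification of flat framed stratifications

Claude

*Autonomous unpublished manuscript*

## Introduction

Dorn and Douglas [DD] proved that flat framed stratifications, a broad class of stratified subspaces of euclidean space, are classified up to framed homeomorphism by finite objects called normalized stratified trusses. This is the main theorem of the final chapter of their book, and their framed Hauptvermutung and decidability results are presented as its corollaries. We give a short, self-contained proof. Beyond elementary point-set topology, it uses only Dugundji's form of the Tietze extension theorem.

We discuss the problem and earlier work in Section I.1, state the theorems and the method in Section I.2, and outline the paper in Section I.3.

### I.1. Canonical cell structures

A mesh is a cell decomposition built one coordinate at a time from graphs of functions and the bands between them. Its truss records how the cells are ordered and incident. A stratification is flat framed if some mesh refines it. The difficulty is that two refining meshes need have no common refinement, since two graphs may cross infinitely often. One therefore looks for a coarsest refining mesh. Its existence is not formal: for the closely related cylindrical algebraic decompositions, the analogous statement fails in dimension three [MMZ].

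The proof in [DD] has three substantial parts.

- Trusses are realized by meshes using nerves, truss induction, and cubical compactification (§§2.2, 4.2.4).
- Realizations are shown to be unique using regular cell structures and interpolation over critical regions (§§4.1.2, 4.2.2).
- The coarsest mesh is obtained from joins of meshes, whose continuity is proved by propagating a hypothetical discontinuity back and forth between two meshes (§5.1).

Regularity and uniqueness are proved there for open and closed meshes, with the mixed case left to remarks.

We know of no other proof of the full theorem; the sequel [DD2] quotes it from the book. Uniqueness of combinatorial normal forms is treated in [Do] and [HRV], and an ∞-categorical comparison of somewhat different meshes and trusses is given in [He].

### I.2. Overview

We prove Theorems 10 and 11 of [DD], in all dimensions and for open, closed, and mixed meshes alike.

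**Theorem A** (Coarsest meshes). *Among the meshes refining a flat framed stratification, there is one that is coarser than all the others.*

**Theorem B** (Classification). *Taking the stratified truss of the coarsest refining mesh gives a bijection from framed stratified homeomorphism classes of flat $n$-framed stratifications to isomorphism classes of normalized stratified $n$-trusses.*

Two observations replace the constructions listed above.

First, the coarsest mesh can be written down. Start with the strata and apply Boolean operations, closure, projection, preimage, and the operations "everything above" and "everything below". *The atoms of the resulting algebra of sets are the cells of the coarsest mesh.* Minimality and invariance are then automatic, and only the mesh axioms need checking.

Second, increasing tuples of real numbers form a convex set, and so do increasing homeomorphisms of the line. Existence and uniqueness of realizations each follow by extending maps into these convex sets, one cell at a time.

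The definitions, and the plan of deducing Theorem B from Theorem A, are those of [DD]. Lemma 1.4 is a version of their description of bordisms by singular functions (compare [RV], [He]), and we reprove it. The connectivity property in Lemma 2.4 is Lazard's [La], and its use in Step 4 of Key Lemma 3.3 parallels an argument in [DLS, §3.1]. Boolean algebras with a closure operation go back to [MT].

### I.3. Outline

Section 1 defines trusses and expresses their face order by one formula. Section 2 shows that meshes obey the same formula, and compares meshes with trusses. Section 3 proves Theorems A and B.

## 1. The combinatorial structures: trusses

We first describe bordisms of 1-trusses by monotone maps, and then define $n$-trusses and their normalization.

### 1.1. 1-Trusses, bordisms, and wall maps

**Definition 1.1** (1-Trusses). A **1-truss** is a finite nonempty set with a total *frame order* $\le$, whose elements are alternately *singular* and *regular*. Its *face order* has $a\trianglelefteq a'$ when $a=a'$, or when $a$ is regular and $a'$ is a neighbor of $a$.

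**Notation 1.2** (Walls). If a 1-truss $E$ has $k$ regular elements, we number them $\frac12,\frac32,\dots,k-\frac12$, and number the singular elements by the adjacent integers. (For $k=0$ we have $E=\{0\}$.) We call the integers $0,\dots,k$ the *walls* of $E$. Every wall is a singular element of $E$, except possibly the *outer walls* $0$ and $k$.

A *wall map* $\phi$ from $E$ to $E'$ is a weakly increasing map of walls that sends first to first, last to last, and singular elements of $E$ to singular elements of $E'$.

**Definition 1.3** (Bordisms). A **bordism** of 1-trusses is a nonempty relation $R\subset E\times E'$ with the following properties.

- **(B1)** If $a_0\trianglelefteq a$, $R(a,a')$, and $a'\trianglelefteq a_0'$, then $R(a_0,a_0')$.
- **(B2)** Each singular element of $E$ is related to exactly one singular element of $E'$. Each regular element of $E'$ is related to exactly one regular element of $E$.
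- **(B3)** If $R(a,a')$, $R(a_0,a_0')$, and $a<a_0$, then $a'\le a_0'$.

**Lemma 1.4** (Bordisms are wall maps). *The bordisms from $E$ to $E'$ are exactly the relations*
$$R_\phi(a,a')\iff \phi\lfloor a\rfloor\le a'\le\phi\lceil a\rceil,$$
*where $\phi$ is a wall map. The relation determines $\phi$.*

*Proof.* Under $R_\phi$, a singular $a$ is related only to $\phi(a)$, so $R_\phi$ determines $\phi$. A regular $a'$ lies in exactly one interval $[\phi(j),\phi(j+1)]$. This gives (B2). It also gives nonemptiness unless $E'=\{0\}$, in which case every element is related to $0$. For (B1), passing from $a$ to $a_0\trianglelefteq a$ enlarges the interval $[\phi\lfloor a\rfloor,\phi\lceil a\rceil]$, and such an interval contains the neighbors of each regular element in it. For (B3), note that $a<a_0$ implies $\lceil a\rceil\le\lfloor a_0\rfloor$.

Conversely, let $R$ be a bordism. No singular $a\in E$ is related to a regular $r\in E'$. Otherwise, by (B2), both 1-trusses would contain elements of both types, so $a$ and $r$ would have neighbors $a_0$ and $r_0$. By (B1), $R$ would contain $\{a,a_0\}\times\{r,r_0\}$, contrary to (B3).

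Thus each regular $r\in E'$ is related to exactly one element $\rho(r)$ of $E$. This element is regular, and $\rho$ is weakly increasing by (B3). For a wall $j$ of $E$, let $\phi(j)$ be the number of regular $r$ with $\rho(r)<j$. Then $\phi$ is weakly increasing, preserves first and last walls, and satisfies
$$r<\phi(j)\iff\rho(r)<j.$$
Consequently $R$ and $R_\phi$ agree on pairs whose second entry is regular.

Suppose $R(a,s)$ with $s$ singular. If $s<\phi\lfloor a\rfloor$, then $\rho(s+\frac12)<a$, contrary to (B3). The case $s>\phi\lceil a\rceil$ is excluded symmetrically. Hence $R\subset R_\phi$. For singular $a$, (B2) now forces $\phi(a)\in E'$ and $R(a,\phi(a))$. In particular $\phi$ is a wall map.

It remains to show that $R_\phi(a,s)$ implies $R(a,s)$ for regular $a$ and singular $s$. If $\phi\lfloor a\rfloor<\phi\lceil a\rceil$, then $s$ is a neighbor of some $r$ with $\rho(r)=a$, and (B1) applies. If the two values are equal and $a$ has a neighbor $j$, then $s=\phi(j)$, and (B1) applies again. If they are equal and $a$ has no neighbor, then $E=\{a\}$ and $E'=\{s\}$, and we use that $R$ is nonempty. ∎

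### 1.2. $n$-Trusses, coarsenings, and stratified trusses

**Definition 1.5** ($n$-Trusses). An **$n$-truss** is a tower of finite posets and order-preserving maps
$$(T_n,\trianglelefteq)\to\dots\to(T_0,\trianglelefteq)=\ast.$$
Each fiber $E_b\subset T_i$, for $b\in T_{i-1}$, carries the structure of a 1-truss whose face order is the induced order. For $b\trianglelefteq c$, the relation $\trianglelefteq$ between $E_b$ and $E_c$ is required to be a bordism. Isomorphisms preserve the projections, both orders, and the types of elements.

By Lemma 1.4, there are wall maps $\phi_{bc}$ such that, for $a\in E_b$ and $a'\in E_c$,
$$a\trianglelefteq a'\iff b\trianglelefteq c\ \text{ and }\ \phi_{bc}\lfloor a\rfloor\le a'\le\phi_{bc}\lceil a\rceil. \tag{1}$$
We have $\phi_{bb}=\mathrm{id}$ and $\phi_{cd}\phi_{bc}=\phi_{bd}$. The latter holds on singular elements by transitivity, and on outer walls by definition.

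**Definition 1.6** (Coarsenings). A **coarsening** $F:T\to T'$ consists of maps $T_i\to T_i'$ that preserve face orders and commute with the projections. Each fiber map $E_b\to E'_{Fb}$ must be a weakly increasing surjection that sends regular elements to regular elements and preserves the types of the first and last elements.

**Definition 1.7** (Stratifications). A **stratification** of a space is a partition into nonempty connected *strata*, such that the relation $\overline s\cap s'\neq\emptyset$ generates a partial order on the strata.

**Definition 1.8** (Normalized stratified trusses). Topologize $T_n$ so that the closure of $\{a\}$ is $\{a':a\trianglelefteq a'\}$. A **stratified truss** is a truss with a stratification of $T_n$. A coarsening of stratified trusses is *label preserving* if it maps strata into strata and induces an isomorphism of the posets of strata. A stratified truss is **normalized** if every label preserving coarsening out of it is an isomorphism.

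## 2. The topological structures: meshes

We define meshes and construct their trusses. We then show that every truss comes from an essentially unique mesh, and that coarsenings and stratifications correspond on the two sides.

Throughout, $p$ forgets the last coordinate. In a tower of spaces $Z_i\subset\mathbb R^i$, closures and preimages are taken within the $Z_i$.

### 2.1. Meshes and their trusses

**Definition 2.1** (Meshes). An **$n$-mesh** $M$ consists of spaces $Z_i\subset\mathbb R^i$ for $0\le i\le n$, with $Z_0=\mathbb R^0$ and $p(Z_i)=Z_{i-1}$, each partitioned into finitely many *cells*. For $i\geq 1$ we require the following.

- **(M1)** For each cell $b\subset Z_{i-1}$ there are a 1-truss $E_b$ and continuous *wall functions* $w_{b,0}<\dots<w_{b,k}$ on $b$, indexed by its walls. The set $p^{-1}(b)$ consists of one cell for each $a\in E_b$. For singular $a$, this cell is the graph of $w_{b,a}$. For regular $a$, it is the band $w_{b,\lfloor a\rfloor}(x)<t<w_{b,\lceil a\rceil}(x)$.
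- **(M2)** The infimum and supremum of the fiber of $Z_i$ over $x$ are continuous in $x\in Z_{i-1}$.
- **(M3)** The closure of a singular cell over $b$ is a union of cells, and is the graph of a continuous function on $\overline b$.

We identify cells with their indices. A mesh $N$ on the same spaces is *coarser* than $M$ if each of its cells is a union of cells of $M$.

**Lemma 2.2** (The truss of a mesh). *Cells are connected, and their closures are unions of cells. Ordered by $a\trianglelefteq a'\iff a'\subset\overline a$, they form a truss $T(M)$. Each $w_{b,j}$ extends continuously to $\overline b$, and the wall maps of $T(M)$ are given by*
$$w_{b,j}|_c=w_{c,\phi_{bc}(j)}\qquad(b\trianglelefteq c). \tag{2}$$

*Proof.* We induct on the level. Graphs and bands over connected sets are connected.

The function $w_{b,j}$ extends to $\overline b$ by (M3) if $j$ is singular, and by (M2) if $j$ is outer. On a cell $c\subset\overline b$, the extension is a singular wall function in the first case, and the corresponding outer wall function in the second. Weak inequalities persist in the limit, so (2) defines a wall map $\phi_{bc}$.

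The closure of a cell $a$ over $b$ is
$$\{(x,t)\in Z_i:\ x\in\overline b,\ \ w_{b,\lfloor a\rfloor}(x)\le t\le w_{b,\lceil a\rceil}(x)\}.$$
Indeed, this set is closed. Its points have $t=(1-\lambda)w_{b,\lfloor a\rfloor}(x)+\lambda w_{b,\lceil a\rceil}(x)$ with $0\le\lambda\le1$, and so are limits of such points with $x\in b$ and $0<\lambda<1$.

By (2), this closure is the union of the cells $a'$ specified in (1). The relation $\trianglelefteq$ is transitive by its definition. It restricts to the face order on each fiber, and hence is antisymmetric by induction. Lemma 1.4 shows that we have a truss. ∎

**Remark 2.3** (Agreement with the original definition). In [DD, §4.1] a mesh is a tower of constructible 1-mesh bundles, which one identifies with its image in euclidean space. Condition (M1) spells out local triviality over a connected stratum: the singular points of a fiber are ordered, so local sections patch together. Condition (M2) is the continuity of the framing bounds.

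Constructibility asks that $p$ map the least closed union of cells containing a singular cell $a$ homeomorphically onto the corresponding set for $b=p(a)$. Inductively, the latter set is $\overline b$ by Lemma 2.2. Then $a$ is dense in the former set, which gives (M3). Conversely, (M3) gives constructibility, again by Lemma 2.2.

**Lemma 2.4** (Cells are connected near their boundary). *If $a$ is a cell and $z\in\overline a$, then $z$ has arbitrarily small open neighborhoods $V$ with $V\cap a$ connected.*

*Proof.* Write $z=(x,t)$ and $b=p(a)$, and put $u=w_{b,\lfloor a\rfloor}$ and $v=w_{b,\lceil a\rceil}$. Then $u(x)\le t\le v(x)$. Given $\varepsilon>0$, induction on the level provides arbitrarily small open $U\ni x$ such that $U\cap b$ is connected, with $u<t+\varepsilon$ and $v>t-\varepsilon$ on it. The part of $a$ in $U\times(t-\varepsilon,t+\varepsilon)$ is either a graph over $U\cap b$, or the band over $U\cap b$ between $\max(u,t-\varepsilon)<\min(v,t+\varepsilon)$. Both are connected. ∎

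### 2.2. Existence and uniqueness of realizations

**Definition 2.5** (Framed homeomorphisms). A **framed homeomorphism** is a homeomorphism $Z_n\to Z_n'$ that descends along $p$ to homeomorphisms $Z_i\to Z_i'$ and is increasing on the fibers at every level.

Monotonicity is part of the definition of mesh maps in [DD]. Theorem B requires it, as the pair $[0,1)$ and $(0,1]$ shows.

We use the following result.

**Extension theorem** ([Du, Theorem 4.1]). *A continuous map from a closed subset of a metric space to a nonempty convex subset $K$ of a locally convex topological vector space extends to a continuous map from the whole space to $K$.*

In the next two proofs we list the cells of $Z_{i-1}$ so that each cell comes after all other cells in its closure. Every initial segment of the list then has closed union, and each $\partial b=\overline b\setminus b$ is closed.

**Proposition 2.6** (Existence). *Every truss $T$ is isomorphic to $T(M)$ for some mesh $M$.*

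*Proof.* Suppose the levels below $i$ have been realized. Going through the list, we construct continuous functions $w_{b,0},\dots,w_{b,k}$ on $\overline b$ that satisfy (2) and are strictly ordered on $b$.

Define them on $\partial b$ by (2). For each cell $c\subset\partial b$, the identity $\phi_{cd}\phi_{bc}=\phi_{bd}$ shows that $w_{b,j}=w_{c,\phi_{bc}(j)}$ on all of $\overline c$. We therefore have a continuous map from $\partial b$ to the convex set $\{t_0\le\dots\le t_k\}$. Extend it to $\overline b$, and add $j\cdot\operatorname{dist}(x,\partial b)$ to the $j$th coordinate. (If $\partial b$ is empty, take $w_{b,j}=j$.)

Now define $Z_i$ and its cells by (M1). Wall maps preserve outer walls, so the bounds in (M2) are continuous on each $\overline b$, and hence everywhere. Wall maps preserve singular elements, so (2) gives (M3). By Lemma 2.2, the resulting mesh has the prescribed wall maps. ∎

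**Proposition 2.7** (Uniqueness). *Every isomorphism $T(M)\cong T(M')$ is induced by a framed homeomorphism carrying cells onto cells.*

*Proof.* Suppose the homeomorphism $h$ has been constructed at level $i-1$. After applying $h\times\mathrm{id}$, we may assume that the two meshes agree below level $i$. They then have wall functions $w_{b,j}$ and $w'_{b,j}$ over the same base $B=Z_{i-1}$, with the same 1-trusses and wall maps.

Let $H$ be the set of increasing homeomorphisms of $\mathbb R$. It is a convex subset of the locally convex space $C(\mathbb R)$, with the topology of locally uniform convergence. A continuous map $g:B\to H$ defines a continuous bijection $(x,t)\mapsto(x,g_x(t))$ of $B\times\mathbb R$. This is a homeomorphism, since it sends open boxes to open bands. It carries a mesh to a mesh with the same truss. We use such maps to move $w$ to $w'$, one base cell at a time.

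Suppose $w=w'$ over the union $C$ of the cells preceding $b$. Put $g_x=\mathrm{id}$ for $x\in C$. For $x\in b$, let $g_x$ send each $w_{b,j}(x)$ to $w'_{b,j}(x)$, be affine between these points, and be a translation on each outer ray. Then $g$ is continuous on $b$, which is open in $C\cup b$, and
$$\sup_t|g_x(t)-t|=\max_j|w'_{b,j}(x)-w_{b,j}(x)|\qquad(x\in b).$$
By (2), the right side tends to zero as $x$ approaches a point of $\partial b\subset C$. So $g$ is continuous on the closed set $C\cup b$. Extend it to $B$ and apply the resulting homeomorphism. Now $w=w'$ over $C\cup b$.

After the last cell, the two meshes agree at level $i$. ∎

### 2.3. Coarsenings and stratifications

**Observation 2.8** (Pasting singular cells). Let $X\subset Z_i$ be a union of singular cells. By (M3), $\overline X$ is a finite union of graphs of continuous functions on closed sets, and $p(\overline X)=\overline{p(X)}$. By the pasting lemma, over any set on which its fibers are single points, $\overline X$ is the graph of a continuous function.

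**Proposition 2.9** (Coarsenings correspond). *Let $M$ be a mesh.*

1. *If $N$ is coarser than $M$, then inclusion of cells is a coarsening $T(M)\to T(N)$.*
2. *Every coarsening $F:T(M)\to T'$ arises in this way, up to an isomorphism $T'\cong T(N)$.*

*Proof.* For the first claim, inclusion of cells respects closures and projections. On a fiber it compares two subdivisions of the same set into points and open intervals, so it satisfies Definition 1.6.

For the second claim, let $|a|$ be the union of the cells that $F$ sends to $a$. We show by induction on the level that these sets form a mesh with truss $T'$.

Let $b\in T'_{i-1}$ and $x\in|b|$. Since $F$ is a weakly increasing surjection on fibers, the sets $|a|$ with $a\in E'_b$ cut the fiber over $x$ into consecutive nonempty convex pieces. If $a$ is singular, its piece meets no regular cell, so it is a point. If $a$ is regular, each end of its piece either abuts such a point or is an end of the whole fiber. In the latter case that end is open, by the condition on first and last elements. So the piece is an open interval.

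Let $a\in E'_b$ be singular, and let $\phi'$ denote the wall maps of $T'$. Since $F$ preserves the face order, (1) gives
$$\overline{|a|}\ \subset\ \bigcup_{b\trianglelefteq c}|\phi'_{bc}(a)|.$$
By induction, the right side projects bijectively onto $\overline{|b|}$. By Observation 2.8, the left side also projects onto $\overline{|b|}$. So the two sides are equal, and they form the graph of a continuous function.

This proves (M3). Condition (M2) is inherited from $M$, and together they give the continuity in (M1). The equality also shows that the new mesh has wall maps $\phi'$, so its truss is $T'$ by (1). ∎

**Definition 2.10** (Flat framed stratifications). A mesh *refines* a stratification $f$ of $Z\subset\mathbb R^n$ if $Z_n=Z$ and each stratum is a union of cells. The stratification is **flat $n$-framed** if some mesh refines it. A **framed stratified homeomorphism** is a framed homeomorphism carrying strata onto strata.

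**Lemma 2.11** (Stratifications correspond). *The stratifications refined by $M$ correspond bijectively to the stratifications of $T(M)_n$, with the same posets of strata.*

*Proof.* Let $q:Z_n\to T(M)_n$ send a point to its cell. By Lemma 2.2, $\overline{q^{-1}A}=q^{-1}\overline A$ for every subset $A$. Thus $q^{-1}$ preserves and reflects the relation $\overline A\cap A'\ne\emptyset$. Since cells are connected, both parts of any separation of $q^{-1}A$ are unions of cells. Hence $q^{-1}A$ is connected exactly when $A$ is. ∎

We write $T(M,f)$ for the stratified truss corresponding to $f$.

## 3. Classification of flat framed stratifications

We characterize the meshes coarser than a given mesh as algebras of sets. Theorem A follows by taking the algebra generated by the strata, and Theorem B then follows from Section 2.

### 3.1. Meshes as algebras of sets

**Definition 3.1** (Stable algebras). Fix the spaces $Z_i$ of a mesh. For $X\subset Z_i$ with $i\ge1$, put
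$$X^\uparrow=\{(x,t)\in Z_i:\ (x,s)\in X\text{ for some }s<t\},$$
and define $X^\downarrow$ in the same way with $s>t$. A **stable algebra** $\mathcal A$ consists of a Boolean algebra of subsets of each $Z_i$, such that the whole family is closed under the five operations
$$X\ \longmapsto\ \overline X,\quad p(X),\quad p^{-1}(X),\quad X^\uparrow,\quad X^\downarrow.$$

**Observation 3.2** (The algebra of a mesh). The unions of cells of a mesh $M$ form a finite stable algebra $\mathcal A(M)$. Indeed, the five operations preserve finite unions. They send cells to unions of cells, by Lemma 2.2 for closure and by (M1) for the others.

**Key Lemma 3.3** (Stable subalgebras are meshes). *The atoms of any stable algebra $\mathcal A\subset\mathcal A(M)$ are the cells of a mesh.*

*Proof.* We repeatedly use that *an atom meeting a member of $\mathcal A$ is contained in it*. Assume inductively that the atoms below level $i$ form a mesh. Condition (M2) is inherited from $M$.

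*Step 1: Atoms project onto atoms.* Let $X\subset Z_i$ be an atom, and let $b$ be an atom meeting $p(X)$. Then $b\subset p(X)$ and $X\subset p^{-1}(b)$, so $p(X)=b$.

*Step 2: The atoms over $b$ cut every fiber in the same pattern.* Let $X\neq Y$ be atoms over $b$. If both $X\subset Y^\uparrow$ and $Y\subset X^\uparrow$, then some fiber contains an infinite descending sequence alternating between $X$ and $Y$. This is impossible, since a monotone sequence in a fiber eventually stays in one cell of $M$.

So, say, $X\cap Y^\uparrow=\emptyset$, which means that $X$ lies below $Y$ in every fiber. The atoms over $b$ therefore have convex fibers, and they occur in the same order over all points of $b$.

If some fiber of $X$ has two points, then $X$ meets $X^\uparrow$ and $X^\downarrow$, and so lies in both. All its fibers are then open intervals. Otherwise $X$ is the graph of a function on $b$. In a finite partition of an interval into points and open intervals, the two types alternate. Hence the atoms over $b$ form a 1-truss.

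It remains to prove (M3) for an atom $X$ that is the graph of a function $w$ on $b$. Together with (M2), this also gives the continuity in (M1). Note that $X$ consists of one singular cell of $M$ over each cell of $M$ in $b$, so Observation 2.8 applies to it.

*Step 3: The function $w$ is continuous.* Among the cells of $M$ in $b$, choose one, $e$, that is minimal for $\trianglelefteq$. It misses the closures of the others, so $\overline X\setminus X$ has no points over $e$. Thus $p(\overline X\setminus X)$ is a member of $\mathcal A$ that does not contain $b$, and it therefore misses $b$. So $\overline X$ and $X$ agree over $b$, and $w$ is continuous by Observation 2.8.

*Step 4: The function $w$ extends to $\overline b$.* Let $x\in\overline b$. By Observation 2.8, the fiber of $\overline X$ over $x$ is a finite nonempty set $\{t_1,\dots,t_m\}$. Choose disjoint open intervals $I_j\ni t_j$. By the same observation, $w(U\cap b)\subset\bigcup_j I_j$ for all sufficiently small neighborhoods $U$ of $x$. Moreover, $w(U\cap b)$ meets every $I_j$, since $(x,t_j)\in\overline X$.

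By induction, $b$ is a cell of a mesh, so Lemma 2.4 lets us choose $U$ with $U\cap b$ connected. Then $w(U\cap b)$ is connected, and $m=1$. By Observation 2.8, $\overline X$ is the graph of a continuous function on $\overline b$. It belongs to $\mathcal A$, so it is a union of atoms. This is (M3). ∎

### 3.2. The coarsest mesh

*Proof of Theorem A.* Let $f$ be a flat framed stratification of $Z$. All refining meshes have the same spaces $Z_i$, namely the projections of $Z$. Let $\mathcal A(f)$ be the intersection of all stable algebras containing the strata. It is stable, and by Observation 3.2,
$$\mathcal A(f)\subset\mathcal A(M)\quad\text{for every refining mesh }M.$$
At least one such $M$ exists, so by Key Lemma 3.3 the atoms of $\mathcal A(f)$ form a mesh $M_f$. This mesh refines $f$, and the inclusion says that it is coarser than every refining mesh. ∎

**Example 3.4** (The circle). Stratify $(-2,2)^2$ by the unit circle, its inside, and its outside. The first two strata project to $[-1,1]$ and $(-1,1)$. With $\uparrow$ and $\downarrow$, these sets cut $(-2,2)$ into five atoms. Over them lie $1,3,5,3,1$ atoms, respectively.

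### 3.3. Normalization and classification

**Lemma 3.5** (Normalized means coarsest). *If $M$ refines $f$, then $T(M,f)$ is normalized if and only if $M=M_f$.*

*Proof.* By Proposition 2.9 and Lemma 2.11, the label preserving coarsenings out of $T(M,f)$ are, up to isomorphism, the maps $T(M,f)\to T(N,f)$ with $N$ coarser than $M$ and refining $f$. Such a map is an isomorphism exactly when $N=M$. By Theorem A, this holds for all such $N$ exactly when $M=M_f$. ∎

*Proof of Theorem B.* Assign to $f$ the stratified truss $T(M_f,f)$, which is normalized by Lemma 3.5.

*The assignment is well defined on classes.* A framed stratified homeomorphism from $f$ to $g$ commutes with the Boolean operations and the five operations of Definition 3.1. It therefore carries $\mathcal A(f)$ onto $\mathcal A(g)$, and the cells of $M_f$ onto those of $M_g$. It preserves projections, face and frame orders, types, and strata. Hence $T(M_f,f)\cong T(M_g,g)$.

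*It is injective.* By Proposition 2.7, an isomorphism $T(M_f,f)\cong T(M_g,g)$ is induced by a framed homeomorphism. This homeomorphism carries strata onto strata because the isomorphism does.

*It is surjective.* By Proposition 2.6 and Lemma 2.11, every stratified truss is isomorphic to some $T(M,f)$. If it is normalized, then $M=M_f$ by Lemma 3.5. ∎
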